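# Weakly Approximating Knapsack in Convolution Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak approximation scheme for Knapsack with capacity $t$ returns a set of items of profit at least $\mathrm{OPT}/(1+\varepsilon)$ and weight at most $(1+\varepsilon)t$. The fastest known scheme takes $\tilde O(n+(1/\varepsilon)^{7/4})$ time [Chen, Lian, Mao, and Zhang '25]. Its main subroutine, bounded monotone $(\max,+)$-convolution, has exponent only $3/2$. This leaves a question.

> Can Knapsack be weakly approximated in the time of one bounded monotone convolution?

We show that it can. We give a randomized $\tilde O(n+(1/\varepsilon)^{3/2})$-time scheme, and a deterministic scheme with exponent arbitrarily close to $3/2$. Both handle all capacities at once, and we prove that this task has exactly the exponent of bounded monotone convolution. With general convolution as the subroutine, the same algorithm is an FPTAS, and it lowers the best known FPTAS exponent from $1.981$ to $1.961$.

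## 1 Introduction

An instance of Knapsack consists of a capacity $t$ and $n$ items, each with a weight and a profit. We look for a set of items of weight at most $t$ with the largest possible profit, denoted by $\mathrm{OPT}$. The problem is NP-hard, but a fully polynomial-time approximation scheme (FPTAS) finds a feasible set of profit at least $\mathrm{OPT}/(1+\varepsilon)$. After many improvements (for example [IK75, Cha18, Jin19, DJM23]), the running time reached $\tilde O(n+(1/\varepsilon)^2)$ [CLMZ24a, Mao24]. Here $\tilde O$ hides factors polylogarithmic in $n+1/\varepsilon$.

Reductions from $(\max,+)$-convolution [CMWW19, KPS17] suggested that this was optimal, until Alman and Vassilevska Williams [AV26] refuted the underlying conjecture. Integer sequences of length $\ell$ can now be convolved in $\tilde O(\ell^{1.9602})$ time [Zho26], and the fastest FPTAS takes $\tilde O(n+(1/\varepsilon)^{1.981})$ time [CLMZ26].

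Much smaller exponents are possible for *weak approximation schemes*, which may also exceed the capacity by a factor of $1+\varepsilon$. Subset Sum has such a scheme with running time $\tilde O(n+1/\varepsilon)$ [CLMZ24b]. Bringmann and Cassis [BC22] obtained $\tilde O(n+(1/\varepsilon)^{3/2})$ for Unbounded Knapsack by a reduction to *bounded monotone convolution*. In that problem we are given nondecreasing $f_1,f_2:\{0,\dots,\ell\}\to\{0,\dots,\ell\}$ and must compute
$$(f_1*f_2)(z)=\max_{x+y=z}\big(f_1(x)+f_2(y)\big)\qquad(0\le z\le 2\ell).$$
It can be solved in randomized $\tilde O(\ell^{3/2})$ time [CDXZ22] and in deterministic $\ell^{3/2+o(1)}$ time [JPSX26].

For Knapsack itself, Chen, Lian, Mao, and Zhang [CLMZ25] gave a randomized weak scheme with running time $\tilde O(n+(1/\varepsilon)^{7/4})$. To our knowledge, this is still the best bound.

**Our contribution.** We close the gap between Knapsack and the convolution problem. "With high probability" means with probability $1-(n+1/\varepsilon)^{-\Omega(1)}$.

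**Theorem 1.** *Knapsack has a randomized weak approximation scheme that runs in $\tilde O(n+(1/\varepsilon)^{3/2})$ time and succeeds with high probability. For every constant $\eta>0$, it has a deterministic one that runs in $\tilde O(n+(1/\varepsilon)^{3/2+\eta})$ time.*

Like [CLMZ25], we solve the more general *all-capacities problem*. Given bounds $t$ and $P$, it asks to approximate the whole weight–profit trade-off inside $[0,t]\times[0,P]$, with additive error $\varepsilon t$ in weight and $\varepsilon P$ in profit. For this problem our reduction is optimal.

**Theorem 2.** *Let $\beta\ge1$. The all-capacities problem has a randomized $\tilde O(n+(1/\varepsilon)^\beta)$-time algorithm if and only if bounded monotone convolution has a randomized $\tilde O(\ell^\beta)$-time algorithm.*

For a single capacity we prove only a weaker converse: a scheme with exponent $\beta$ can *test an upper bound* on $f_1*f_2$ in $\tilde O(\ell^\beta)$ time (Lemma 23). We know of no exponent below $3/2$ for that task either.

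Our algorithm also works if weights are never rounded.

**Theorem 3.** *Let $\beta\ge1$. Suppose that the $(\max,+)$-convolution of integer sequences of length $\ell$ takes $\tilde O(\ell^\beta)$ time, up to a factor polynomial in the bit length. Then Knapsack with integer inputs polynomial in $n+1/\varepsilon$ has a randomized FPTAS with running time $\tilde O(n+(1/\varepsilon)^\beta)$. In particular, by [Zho26], time $\tilde O(n+(1/\varepsilon)^{1.961})$ suffices.*

Under the same assumptions, [CLMZ26] obtains the exponent $1+\beta/2$.

### 1.1 Technical Overview

**The Cost of a Merge Tree.** As in [CLMZ25], we reduce to items whose weights, and whose profits, agree within a factor of two. Color coding [Bri17] finds solutions with $q$ items by merging $q$ random groups along a binary tree. This takes about $q$ convolutions of length $1/\varepsilon$. We shorten them until their *total* length is $\tilde O(1/\varepsilon)$.

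**Flexible and Rigid Bands.** Split the items into a more efficient head $L$ and a less efficient tail $R$, and suppose that the capacity is at most the weight of $L$. Each item of $R$ loses some profit compared with the same weight of head items. We group $R$ into bands by this loss.

Suppose that small subsets of a band can nearly hit every weight in a long enough interval. We call such a band *flexible*. An optimal solution takes few items from it, because we could replace many of them by unused head items and correct the weight with a small subset. Otherwise the band is *rigid*. We show that, on each level of the merge tree, the subset sums then lie in clusters that are on average narrow and far apart.

**Convolving Clustered Sets.** We delete the gaps between clusters in a way that respects both addition and monotonicity. What remains is a shorter instance of the same convolution problem.

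**Handling the Head.** We split the head in half by efficiency. At any capacity, one of the halves acts as a tail, either for the solution or for its complement. Recursive error comes only from the other half, so it grows with the depth of the recursion and not with the number of leaves.

**Our Main Technical Contribution.** The tuple notation, the head–tail split, the geometric grouping by efficiency and the use of complements come from [CLMZ25] and the work it builds on. A sparse-or-dense dichotomy on a color-coding tree was used for Subset Sum in [CLMZ24b], where a dense level gives a long arithmetic progression. Exchange arguments based on additive structure appear in [DJM23, CLMZ24a, Bri24, Jin24].

What is new here is a dichotomy whose resolution is the loss of the band. At that resolution the dense case contradicts optimality, and the sparse case suits monotone convolution. Its proof is elementary.

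### 1.2 Further Related Work

**Monotone Convolution.** The first truly subquadratic algorithm is due to Chan and Lewenstein [CL15]. Relations to other variants of convolution are studied in [FJX26, HMS26], and the relation to approximating the Pareto sum of two sets in [GKST26].

**Derandomization.** Chan [Cha26] derandomized color coding for exact Subset Sum and Knapsack. Section 6 adapts his construction.

### 1.3 Paper Outline

Section 2 fixes notation, and Section 3 reduces the problem. Section 4 develops the ingredients, and Section 5 assembles the algorithm. Section 6 removes the randomness. Section 7 proves the converse reductions. The appendix supplies a subroutine needed only in Section 6.

## 2 Preliminaries

We assume that $\varepsilon\le1$, that weights and profits are positive, and that arithmetic on input numbers has unit cost. In $\tilde O$ and in probability bounds, $n$ and $\varepsilon$ refer to the original instance. The integer $\lambda$ is a sufficiently large constant multiple of $\log(n+1/\varepsilon)$.

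A *tuple* $(w,p)$ has weight $w$ and profit $p$. Items are tuples, and item sets may contain repeated tuples. The *efficiency* of an item is $p/w$. For an item set $X$, let $\Sigma(X)=(w(X),p(X))$ be the sum of its items. Define
$$\mathcal S(I)=\{\Sigma(X):X\subseteq I\},\qquad \mathcal S_j(I)=\{\Sigma(X):X\subseteq I,\ |X|\le j\}.$$
Distances and diameters are taken in the maximum norm.

A tuple $(w,p)$ *dominates* $(w',p')$ if $w\le w'$ and $p\ge p'$. The *Pareto front* $S^+$ consists of the tuples of $S$ that no other tuple of $S$ dominates. We write $A+B$ for the sumset and put $A\oplus B=(A+B)^+$.

To prove all the theorems together, we declare one or both coordinates *soft*. Only soft coordinates are ever rounded. For Theorems 1 and 2, both are soft, and $\beta\ge1$ is an exponent for bounded monotone convolution. For Theorem 3, only one is soft, and $\beta\ge 1$ is an exponent for general convolution. In that case the other coordinate is always a polynomially bounded multiple of a common unit, so an integer algorithm applies.

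If the convolution algorithm is randomized, we repeat each call $\lambda$ times and take entrywise majorities. We then treat all calls as correct.

**Definition 4.** A set $S'$ *approximates* $S$ with error $\delta$ if every tuple of $S$ is dominated by a tuple of $S'$ after the latter is improved by $\delta$ in each soft coordinate. A set is *valid* for $I$ if each of its tuples is dominated by a tuple of $\mathcal S(I)$.

Errors add up under sumsets and under composition. A sum of sets that are valid for disjoint item sets is valid for their union. After scaling to $t=P=1$, the all-capacities problem asks for a valid set that approximates $\mathcal S(I)\cap[0,1]^2$ with error $\varepsilon$.

A tuple is *integral* if its soft coordinates are integers.

**Lemma 5.** *Let $A,B$ be nonempty sets of integral tuples, each of diameter at most an integer $\ell\ge1$. Then $A\oplus B$ has size $O(\ell)$ and can be computed in $\tilde O(|A|+|B|+\ell^\beta)$ time.*

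*Proof.* The map $(w,p)\mapsto(-p,-w)$ preserves domination, so assume that the weight is soft. Translate each set so that both coordinates have minimum $0$. Let $f_1(x)$ and $f_2(x)$ be the largest profits at weight at most $x$ in $A$ and in $B$. These sequences are nondecreasing, and they take values in $\{0,\dots,\ell\}$ if the profit is soft too. The set $A\oplus B$ consists of the initial point and the jumps of $f_1*f_2$. ∎

Let $\mathrm{rd}_r(S)$ be obtained by rounding the soft coordinates to multiples of $r$, weights upward and profits downward. This preserves validity. To *merge $A$ and $B$ at precision $r$* is to compute $\mathrm{rd}_r(A)\oplus\mathrm{rd}_r(B)$. The result approximates $A+B$ with error $2r$. If all entries have absolute value at most $H\ge r$, then by Lemma 5 it has size $O(H/r)$ and takes $\tilde O(|A|+|B|+(H/r)^\beta)$ time.

We store every intermediate set. Given a tuple of $A\oplus B$, one scan of $A$ with binary searches in $B$ finds its two summands. We can therefore trace an output tuple back to a set of items that dominates it, within the time bound of the algorithm.

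## 3 Reducing the Problem

We follow the reduction of [CLMZ25], with a slightly different target.

> The reduced problem $\mathrm{RP}(k,\delta)$: given items $I$ from $[1,2]^2$, an integer $k\ge1$ and $\delta\in(0,1]$, compute a valid set of size $\tilde O(k/\delta)$ that approximates $\mathcal S_k(I)$ with error $\tilde O(\delta)$.

**Lemma 6.** *Suppose that the profit is soft and that $\mathrm{RP}(k,\delta)$ takes $\tilde O(|I|+(k/\delta)^\beta)$ time. Then the all-capacities problem takes $\tilde O(n+(1/\varepsilon)^\beta)$ time. The same time suffices for a weak approximation scheme if the weight is soft, and for an FPTAS if it is not.*

*Proof.* Scale to $t=P=1$ and discard the items outside $[0,1]^2$. We can shrink $\varepsilon$ by a polylogarithmic factor, so it suffices to reach error $\tilde O(\varepsilon)$. For the same reason, we may assume that this error is at most $1$ and that $\varepsilon$ is a power of two.

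The items of profit at most $\varepsilon$ form one group. If the weight is soft, the remaining items of weight at most $\varepsilon$ form another. Sort each of these groups by nonincreasing efficiency. Any subset is dominated by the fractional greedy solution of the same weight. In the first group, dropping the fractional item loses profit at most $\varepsilon$. In the second, completing it adds weight at most $\varepsilon$. Hence the prefix sums approximate each group with error $\varepsilon$.

Partition the other items into $\tilde O(1)$ groups $(\alpha_w,2\alpha_w]\times(\alpha_p,2\alpha_p]$, where $\alpha_w,\alpha_p\le1/2$ are powers of two. For one group, put $\alpha=\max\{\alpha_w,\alpha_p\}\ge\varepsilon$. A subset whose sum lies in $[0,1]^2$ contains at most $1/\alpha$ of its items. Divide the coordinates by $\alpha_w$ and $\alpha_p$, solve $\mathrm{RP}(1/\alpha,\varepsilon/\alpha)$, and scale back. The error is $\tilde O(\varepsilon)$.

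In all the resulting sets, clamp profits to $[0,1]$ and delete tuples of weight above $2$. This affects neither validity nor the approximation of tuples in $[0,1]^2$. Merging the sets at precision $\varepsilon$ solves the all-capacities problem.

For a single capacity, the greedy algorithm gives $P$ with $\mathrm{OPT}\le P\le2\,\mathrm{OPT}$. Run the above with $\varepsilon/4$ and trace back the most profitable tuple of permitted weight. Its profit is at least $(1-\varepsilon/2)\mathrm{OPT}\ge\mathrm{OPT}/(1+\varepsilon)$. ∎

## 4 Algorithmic Ingredients

### 4.1 An Algorithm for Clustered Sumsets

**Definition 7.** A set $S$ is *$(g,d)$-clustered* if any two of its tuples whose weights differ by at most $g$ are at distance at most $d$. Its *span* is
$$\operatorname{span}(S)=\inf\big\{d\,(1+\operatorname{diam}(S)/g)\ :\ g,d\ge1,\ S\text{ is }(g,d)\text{-clustered}\big\}.$$

The span does not increase when we pass to a subset, and $1\le\operatorname{span}(S)\le\max\{1,\operatorname{diam}(S)\}$. The next lemma replaces the diameter in Lemma 5 by the span, which the algorithm need not know.

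**Lemma 8.** *Let $A,B$ be nonempty sets of integral tuples with polynomially bounded entries. Then $A\oplus B$ has size $O(\operatorname{span}(A+B))$ and can be computed in $\tilde O(|A|+|B|+\operatorname{span}(A+B)^\beta)$ time.*

*Proof.* Translate each set so that both coordinates have minimum $0$, and let $H=\max\{1,\operatorname{diam}(A+B)\}$. A *candidate* is a pair $(g,d)$ of powers of two in $[1,2H]$. Its *price* is $d(1+H/g)$. The set $A+B$ stays clustered if we decrease $g$, increase $d$, or replace $d$ by $\min\{d,H\}$. Hence it is $(g,d)$-clustered for some candidate of price $O(\operatorname{span}(A+B))$.

Fix a candidate. Give each tuple $u=(w,p)$ a window and a cell:
$$i(u)=\lfloor2w/g\rfloor,\qquad \bar u=(\lfloor w/d\rfloor,\lfloor p/d\rfloor).$$
Split each of $A$ and $B$ into nine parts according to the cell modulo $3$. The candidate is *consistent* if, for each pair $(A',B')$ of parts, there is a function $\phi$ such that
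$$\bar a+\bar b=\phi\big(i(a)+i(b)\big)\qquad\text{for all }a\in A',\ b\in B'.\tag{1}$$

*Clustering implies consistency.* Take $a,a'\in A'$ and $b,b'\in B'$ with $i(a)+i(b)=i(a')+i(b')$. The weights of $a+b$ and $a'+b'$ differ by less than $g$, so these sums are at distance at most $d$. Also $a+b-d(\bar a+\bar b)\in[0,2d)^2$, and likewise for $a',b'$. Thus $\bar a+\bar b$ and $\bar a'+\bar b'$ are at distance less than $3$. They are congruent modulo $3$, so they are equal.

*Testing consistency.* We use a moment test known from sparse convolution [BFN22]. Fix a coordinate. For $e=0,1,2$, let $\mu_e(z)$ be the sum of the $e$-th powers of that coordinate of $\bar a+\bar b$, over all pairs with $i(a)+i(b)=z$. Expanding the powers expresses these sums by $O(1)$ ordinary integer convolutions of length $O(1+H/g)$, which we compute by FFT. The coordinate is constant over the pairs exactly when $\mu_0(z)\mu_2(z)=\mu_1(z)^2$. If there is such a pair, the constant is $\mu_1(z)/\mu_0(z)$. So we can test (1) and find $\phi$ in $\tilde O(|A|+|B|+H/g)$ time.

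We test the candidates by increasing price and stop at the first consistent one. Its price is $O(\operatorname{span}(A+B))$.

*Removing the gaps.* For each pair of nonempty parts, replace every tuple $u$ by the integral tuple
$$\hat u=(2d\,i(u),\,2d\,i(u))+(u-d\bar u).$$
If $i(a)+i(b)=z$, then $\hat a+\hat b$ lies in the box $(2dz,2dz)+[0,2d)^2$. By (1),
$$\hat a+\hat b=a+b+(2dz,2dz)-d\phi(z).$$
So the sums in box $z$ form a known translate of $C_z=\{a+b:i(a)+i(b)=z\}$. Tuples in different boxes do not dominate one another. Hence one call to Lemma 5, with $\ell=O(d(1+H/g))$, gives $C_z^+$ for all $z$. We return the Pareto front of the union of these sets, over all $z$ and all pairs of parts. ∎

### 4.2 A Dichotomy for Items with Similar Losses

For the rest of this section, fix an integer $U\ge6$, polynomial in $n+1/\varepsilon$, and reals $\rho\in[1/2,2]$ and $c\in[1,6U]$. The *loss* of a tuple $(w,p)$ is $\rho w-p$. A *band* is a set $K$ of integral items from $[U,3U]\times[0,2U]$ whose losses lie in $[c,2c)$.

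**Definition 9.** A band $K$ is *$q$-flexible* if there is $y_0\ge0$ such that, for every $y\in[y_0,y_0+2U]$, some $Y\subseteq K$ satisfies
$$|Y|\le q/32\qquad\text{and}\qquad y-qc/32\le w(Y)\le y.$$
Otherwise $K$ is *$q$-rigid*.

**Lemma 10.** *Let $K_1,\dots,K_m$ be disjoint subsets of a $q$-rigid band, and let $j\ge1$ be an integer. There are $g_v\in[1,6jU]$ and $d_v\ge j$ such that each $\mathcal S_j(K_v)$ is $(g_v,d_v)$-clustered and*
$$\sum_{v=1}^m\frac{d_v}{g_v}=O\Big(\Big(1+\frac{mj}q\Big)\log U\Big).$$

*Proof.* Put $\gamma=jc$, and let $s\ge0$ be the least integer with $2^s\gamma\ge2U$. Call $\gamma,2\gamma,\dots,2^s\gamma$ the *scales*. There are $O(\log U)$ scales, and all lie in $[1,6jU]$.

For a scale $g$, let $e_v(g)\ge0$ be the largest difference not exceeding $g$ between two weights in $\mathcal S_j(K_v)$. Put
$$e'_v(g)=\max\{e_v(g),\gamma\},\qquad \theta_v=\min_g e'_v(g)/g\in(0,1].$$
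Let $g_v$ be a scale attaining the minimum, and let $d_v=4e'_v(g_v)$.

If two weights in $\mathcal S_j(K_v)$ differ by at most $g_v$, they differ by at most $e'_v(g_v)$. All losses in $\mathcal S_j(K_v)$ lie in $[0,2\gamma]$, so the corresponding profits differ by at most $2e'_v(g_v)+2\gamma\le d_v$. This proves the clustering. Since $d_v/g_v=4\theta_v$, it remains to bound $\sum_v\theta_v$.

We claim that every set $J$ of at most $q/(64j)$ indices satisfies
$$\sum_{v\in J}\theta_v<2(s+1).\tag{2}$$
This suffices. If $q\ge64j$, we can cover all indices by at most $1+128mj/q$ such sets. Otherwise $\sum_v\theta_v\le m<64mj/q$.

Suppose that (2) fails. Since $\theta_v\le1$, we can greedily choose disjoint $J_0,\dots,J_s\subseteq J$, each with $\theta$-sum in $[1,2)$. For $v\in J_i$, put $a_v=e'_v(2^i\gamma)$. Choose $Y_v^0,Y_v^1\subseteq K_v$ of size at most $j$ with $w(Y_v^1)-w(Y_v^0)=e_v(2^i\gamma)$. Then
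$$a_v\le2^i\gamma,\qquad \sum_{v\in J_i}a_v\ge2^i\gamma,\qquad a_v-\gamma\le w(Y_v^1)-w(Y_v^0)\le a_v.\tag{3}$$

Let $y_0=\sum_v w(Y_v^0)$, and take any $y\in[y_0,y_0+2U]$. Start from the sets $Y_v^0$ and the remainder $x=y-y_0<2^{s+1}\gamma$. For $i=s,\dots,0$, go through the indices $v\in J_i$. As long as $x\ge2^i\gamma$, switch from $Y_v^0$ to $Y_v^1$ and subtract $a_v$ from $x$. By (3) and induction, phase $i$ ends with $0\le x<2^i\gamma$.

The union $Y$ of the final sets has at most $j|J|\le q/32$ items. By the last part of (3),
$$0\le y-w(Y)\le(|J|+1)\gamma\le2|J|jc\le qc/32.$$
So the band is $q$-flexible, a contradiction. ∎

The conclusion survives rounding. We write $Z/r$ for the set $Z$ with both coordinates divided by $r$.

**Corollary 11.** *In the setting of Lemma 10, let $j=br$ for positive integers $b,r$. Suppose that every tuple of $Z_v$ is within distance $j$ of $\mathcal S_j(K_v)$. Then*
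$$\sum_v\operatorname{span}(Z_v/r)=O\big(bU(1+mj/q)\log U\big).$$

*Proof.* We show that $\operatorname{span}(Z_v/r)=O(bUd_v/g_v)$. Note that $\operatorname{diam}(Z_v)\le4jU$. If $g_v<4j$, then $d_v/g_v>1/4$, and the span is at most $4bU$. Otherwise $Z_v$ is $(g_v/2,3d_v)$-clustered. As $g_v\le6jU$,
$$\operatorname{span}(Z_v/r)\le\frac{3d_v}r\Big(1+\frac{8jU}{g_v}\Big)\le42\,bU\,\frac{d_v}{g_v}.\qquad∎$$

### 4.3 An Algorithm for Rigid Bands

**Lemma 12.** *Let $m=O(q)$ be a power of two, and let $b$ be a positive integer with $2\log m\le b=\tilde O(1)$. Let $K_1,\dots,K_m$ be disjoint subsets of a band $K$. Given nonempty $S_v\subseteq\mathcal S_b(K_v)$, we can compute a valid set that approximates $S_1+\dots+S_m$ with error $2m\log m$. It has size $\tilde O(U)$ and entries $\tilde O(qU)$. If $K$ is $q$-rigid, the time is $\tilde O(\sum_v|S_v|+U^\beta)$.*

*Proof.* Place the sets $S_v^+$ at the leaves of a complete binary tree. At a node $v$ of height $h\ge1$, merge the sets of the two children at precision $2^h$. To do so, divide the rounded sets by $2^h$ and apply Lemma 8. Return the set at the root.

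Let $Z_v$ be the sum of the two rounded sets, and let $K_v$ be the union of the item sets below $v$. The accumulated rounding error satisfies $E_0=0$ and $E_h=2E_{h-1}+2^{h+1}$, so $E_h=h2^{h+1}$. This gives the stated error. By the same induction, each tuple of $Z_v$ is dominated by a tuple of $\mathcal S_{b2^h}(K_v)$ at distance at most $E_h\le b2^h$. The validity and the bounds on entries and size follow.

Suppose that $K$ is $q$-rigid. Apply Corollary 11 with $r=2^h$ to the $m/2^h$ nodes of height $h$. It gives $\sum_v\operatorname{span}(Z_v/2^h)=\tilde O(U)$. Since $\beta\ge1$, the $\beta$-th powers of these spans sum to $\tilde O(U^\beta)$. The sets passed to the next level have total size $\tilde O(U)$. Summing Lemma 8 over all nodes proves the time bound. ∎

**Lemma 13.** *Given a band $K$ and a power of two $q\le U$, in $\tilde O(|K|+U^\beta)$ time we can compute a valid set of size $\tilde O(U)$ with entries $\tilde O(qU)$. If $K$ is $q$-rigid, this set approximates any fixed tuple of $\mathcal S_q(K)$ with error $\tilde O(q)$, with high probability.*

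*Proof.* We use two-level color coding [Bri17]. Let $b=\lambda^2$. Assign the items independently and uniformly to $K_1,\dots,K_q$. For each $v$, repeat the following $\lambda$ times: split $K_v$ at random into $b$ parts, add $(0,0)$ to each part, and combine the parts one by one with Lemma 8. Let $S_v\subseteq\mathcal S_b(K_v)$ be the union of the $\lambda$ results. Finally, apply Lemma 12.

Fix $X\subseteq K$ with $|X|\le q$. With high probability, each $K_v$ contains at most $\lambda$ items of $X$. One repetition then separates these items with probability at least $1/2$. Hence, with high probability, every $S_v$ contains a tuple that dominates $\Sigma(X\cap K_v)$. Lemma 12 gives the error bound.

Every sumset formed inside $K_v$ is a subset of $\mathcal S_b(K_v)$. If $K$ is $q$-rigid, Corollary 11 with $r=1$ gives $\sum_v\operatorname{span}(\mathcal S_b(K_v))=\tilde O(U)$. The time is then $\tilde O(|K|+U^\beta)$ for every outcome of the random partitions. If a run exceeds this bound, we stop it and return $\{(0,0)\}$. ∎

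## 5 An Algorithm with Exponent 3/2

We now solve the reduced problem with exponent $\beta$, for any choice of soft coordinates.

### 5.1 Approximating the Tail Group

**Lemma 14.** *Let $L,R$ be disjoint sets of items from $[1,2]^2$ with $1\le|L|\le k$, such that no item of $R$ is more efficient than an item of $L$. Let $\delta\in(0,1]$. In $\tilde O(|R|+(k/\delta)^\beta)$ time we can compute a set $T_R$ that is valid for $R$ and has size $\tilde O(k/\delta)$ and entries $\tilde O(k)$. With high probability, $\mathcal S(L)+T_R$ approximates*
$$\{(w,p)\in\mathcal S(L\cup R):w\le w(L)\}$$
*with error $\tilde O(\delta)$.*

The rest of this subsection proves the lemma.

Let $\rho$ be the least efficiency in $L$, and multiply all items by $U=\lceil6k/\delta\rceil$. The permitted error becomes $\tilde O(k)$. Modify each item of $R$ by applying $\mathrm{rd}_1$ and then worsening each soft coordinate by $2$. Each item moves by at most $3$, lies in $[U,3U]\times[0,2U]$, and has loss in $[1,6U]$. A set that is valid for the modified items is valid for the original ones.

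Partition $R$ into $O(\log U)$ bands, one for each $c=1,2,4,\dots$. For each band $K$, run Lemma 13 for every power of two $q\le6k$. Let $S_K$ be the union of the results and $\{(0,0)\}$. Merge the sets $S_K$ at precision $k$, and scale back to obtain $T_R$.

**Bounding Time Cost.** There are $\tilde O(1)$ calls to Lemma 13 and $\tilde O(1)$ merges of sets with entries $\tilde O(kU)$. The time is $\tilde O(|R|+U^\beta)$, and the bounds on size and entries follow.

**Bounding Additive Error.** Let $\mathcal F$ consist of the tuples of weight at most $w(L)+6k$ in the Pareto front of the modified $\mathcal S(L\cup R)$. An original solution of weight at most $w(L)$ has at most $2k$ items, so $\mathcal F$ approximates it with error $6k$.

Choose a soft coordinate. From each unit interval of that coordinate, keep the tuple of $\mathcal F$ that is best in the other coordinate. These $O(kU)$ tuples approximate $\mathcal F$ with error $1$. By a union bound, it suffices to treat one fixed solution $X$ with $\Sigma(X)\in\mathcal F$.

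**Lemma 15.** *If $q/2<|X\cap K|\le q$ for a band $K$, then $K$ is $q$-rigid.*

*Proof.* Suppose that $K$ is $q$-flexible, with $y_0$ as in Definition 9. Put $z=w(X\cap K)$. The definition, applied to $y=y_0+2U$, gives
$$y_0+2U\le\frac{3qU}{32}+\frac{qc}{32}\le\frac{9qU}{32}<\frac{qU}2<z.$$
The unused head items have weight
$$w(L\setminus X)\ge w(L)-(w(X)-z)\ge z-6k\ge z-U.$$
Add them one at a time to a set $F$. The number $z-w(F)$ starts above $y_0+2U$, falls in steps of at most $2U$, and ends at most $U$. So we can stop when $y=z-w(F)$ lies in $[y_0,y_0+2U]$.

Take the set $Y\subseteq K$ that Definition 9 gives for this $y$. The solution $(X\setminus K)\cup F\cup Y$ weighs no more than $X$. We have $p(F)\ge\rho w(F)$, the loss of $Y$ is at most $2c|Y|$, and the loss of $X\cap K$ exceeds $qc/2$. Hence the profit increases by more than
$$\rho\big(w(F)+w(Y)-z\big)-2c|Y|+\frac{qc}2\ \ge\ -\frac{qc}{16}-\frac{qc}{16}+\frac{qc}2\ >\ 0.$$
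This contradicts the Pareto optimality of $X$. ∎

Since $w(X)\le2kU+6k$, we have $|X|\le3k$. So for every band that meets $X$, one of the values of $q$ that we tried satisfies the hypothesis of Lemma 15. By Lemma 13, with high probability each $S_K$ approximates $\Sigma(X\cap K)$ with error $\tilde O(k)$. Summing over the bands and the final merges gives error $\tilde O(k)$. As $\Sigma(X\cap L)\in\mathcal S(L)$, this proves Lemma 14.

### 5.2 Approximating the Head Group

**Lemma 16.** *Let $V$ be a nonempty set of items from $[1,2]^2$, and let $\delta\in(0,1]$. In $\tilde O((|V|/\delta)^\beta)$ time we can compute a valid set $F_V$ of size $\tilde O(|V|/\delta)$, with entries of absolute value $\tilde O(|V|)$. With high probability, it approximates $\mathcal S(V)$ with error $\tilde O(\delta)$.*

*Proof.* If $|V|=1$, return $\mathcal S(V)$. Otherwise split $V$ into a more efficient half $L$ and a less efficient half $R$. Compute $F_L$ and $F_R$ recursively, and compute $T_R$ by Lemma 14.

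For an item set $Z$, let $Z^\circ$ be the set with the two coordinates exchanged. A soft coordinate stays soft in its new position. Now $R^\circ$ is the more efficient half, so Lemma 14 with head $R^\circ$ and tail $L^\circ$ gives a set $T_{L^\circ}$. Define
$$\psi_Z(x,y)=(w(Z)-y,\ p(Z)-x).$$
This map preserves domination and errors, and it sends $\Sigma(Y^\circ)$ to $\Sigma(Z\setminus Y)$ for $Y\subseteq Z$. Therefore $D_L=\psi_L(T_{L^\circ})$ is valid for $L$.

Merge $F_L$ with $T_R$, and merge $D_L$ with $F_R$, both at precision $\delta$. Let $F_V$ be the union of the two results.

For the error, it suffices to consider $X$ with $\Sigma(X)\in\mathcal S(V)^+$.

- If $w(X)\le w(L)$, then $\mathcal S(L)+T_R$ approximates $\Sigma(X)$ with error $\tilde O(\delta)$.
- Otherwise Pareto optimality gives $p(X)>p(L)$, that is, $p(V\setminus X)<p(R)$. Then $\mathcal S(R^\circ)+T_{L^\circ}$ approximates $\Sigma((V\setminus X)^\circ)$ with error $\tilde O(\delta)$. Since $\psi_V(u+u')=\psi_R(u)+\psi_L(u')$, the set $\mathcal S(R)+D_L$ approximates $\Sigma(X)$ with the same error.

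Each case uses only one recursive result. So the error of $F_V$ exceeds the *larger* of the errors of $F_L$ and $F_R$ by $\tilde O(\delta)$. In the same way, the bound on the entries grows additively by $\tilde O(|V|)$. The depth is $O(\log|V|)$, which gives the stated error, entries and size.

A recursive call on $j$ items spends $\tilde O((j/\delta)^\beta)$ time outside its subcalls. As $\beta\ge1$, each level costs $\tilde O((|V|/\delta)^\beta)$. ∎

### 5.3 Putting Things Together

**Lemma 17.** *$\mathrm{RP}(k,\delta)$ can be solved with high probability in $\tilde O(|I|+(k/\delta)^\beta)$ time.*

*Proof.* If $|I|\le2k$, use Lemma 16. Otherwise let $L$ contain the $2k$ most efficient items, and let $R=I\setminus L$. Every tuple of $\mathcal S_k(I)$ has weight at most $2k\le w(L)$. Compute $F_L$ by Lemma 16 and $T_R$ by Lemma 14, and merge them at precision $\delta$. ∎

Lemmas 6 and 17 prove Theorem 3 and the "if" direction of Theorem 2. With $\beta=3/2$ from [CDXZ22], they prove the randomized part of Theorem 1.

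## 6 A Deterministic Algorithm

In this section both coordinates are soft, and $\beta>3/2$ is a constant. Apart from the convolution routine, only Lemma 13 uses randomness. We replace its color coding by Chan's halving method [Cha26]. His preprocessing would cost about $U$ at every node of the tree, so we use Pareto layers and Lemma 10 to bound its total cost.

We need two tools. The first is proved in Appendix A. With it, Lemma 8 is deterministic and also returns summands for all its output tuples.

**Lemma 18.** *For every constant $\beta>3/2$, Lemma 5 holds deterministically, and the algorithm can return a pair of summands for every tuple of $A\oplus B$.*

**Fact 19** (see [Cha26, Section 2.2]). *Given $M$ subsets of a ground set, each of size at most $b$, a deterministic near-linear-time algorithm 2-colors the ground set so that each given subset $C$ has at most $|C|/2+O(\sqrt{b\log(2M)})$ elements of either color.*

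Fix a band $K$ and put $b=\lambda^6$. Divide a set $K'\subseteq K$ into *layers* by repeatedly removing one copy of each tuple on its Pareto front. A sweep with binary search does this in near-linear time.

An item outside the first $j$ layers is dominated by an item in each of them. In a set of at most $j$ items, we can therefore exchange it for an unused item of those layers. So the first $j$ layers suffice to dominate $\mathcal S_j(K')$. We divide them into at most $\lceil j/b\rceil$ *blocks* of at most $b$ layers each, and call these the blocks of $(K',j)$.

For a block $G$, consider the quadtree of half-open dyadic squares, from a root of side $O(U)$ down to unit squares. For each square $Q$ that meets $G$ and each $0\le i\le b$, let $T(Q,i)$ be the Pareto front of the sums of exactly $i$ items of $G\cap Q$. With each of its tuples we store one such set of items, called a *canonical subset*.

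**Lemma 20.** *Suppose that $\mathcal S_b(G)$ is $(g,d)$-clustered, with $1\le g\le6bU$ and $d\ge1$. Then all tables and canonical subsets of $G$ can be computed in $\tilde O(|G|+(Ud/g)^\beta)$ time.*

*Proof.* A unit square contains at most $b$ items, all equal, so its tables are immediate. For a square $Q$ of side $\sigma>1$, we combine the tables of its children with $O(b^2)$ calls to Lemma 8. Each sumset consists of sums of a fixed number $i\le b$ of items of $G\cap Q$. Its diameter is at most $b\sigma$, so its span is at most
$$\min\{b\sigma,\ d(1+b\sigma/g)\}.$$
We sum this bound over the squares of side $\sigma$ that meet $G$. Recall that each layer is increasing in both coordinates.

If $\sigma\ge g$, each layer meets $O(U/\sigma)$ squares, and the bound is $O(bd\sigma/g)$. The sum is $O(b^2Ud/g)$.

If $\sigma<g$, the bound is $O(b\min\{\sigma,d\})$. By clustering, $G$ splits into $O(1+U/g)$ sets of diameter at most $d$. Within each of them, a layer meets $O(1+d/\sigma)$ squares. The sum is $O(b^2d(1+U/g))=O(b^3Ud/g)$.

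There are $O(\log U)$ side lengths, so Lemma 8 gives the claim. ∎

**Lemma 21.** *Let $j>b$ and $j'=\lfloor(1+1/\lambda)j/2\rfloor$. From the canonical subsets of the blocks of $(K',j)$, we can compute in near-linear time disjoint $K'_1,K'_2\subseteq K'$ such that every tuple of $\mathcal S_j(K')$ is dominated by a tuple of $\mathcal S_{j'}(K'_1)+\mathcal S_{j'}(K'_2)$.*

*Proof.* Apply Fact 19 to the canonical subsets, and take the two color classes.

Let $X$ be a set of at most $j$ items from the first $j$ layers. For each block $G$, start at the root and subdivide any square that contains more than $b$ items of $X\cap G$. A unit square never does. At each depth at most $|X\cap G|/b$ squares are subdivided. So there are $O(\lambda j/b)$ final squares over all blocks.

In each final square, replace the part of $X$ by a canonical subset of the same size that dominates it. These subsets are disjoint. In their union, each color occurs at most
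$$j/2+O\big((\lambda j/b)\sqrt{b\lambda}\big)=j/2+O(j\lambda^{-3/2})\le(1+1/\lambda)j/2$$
times. ∎

**Lemma 22.** *Lemma 13 holds deterministically, for all tuples of $\mathcal S_q(K)$ at once.*

*Proof.* Start with $(K,q)$ and apply Lemma 21 recursively until the size bound is at most $b$. Let $j_i$ be the bound at depth $i$. The depth is $O(\log q)=O(\lambda)$, so $2^ij_i\le(1+1/\lambda)^iq=O(q)$. Hence each level has $O(q)$ nodes and $O(q)$ disjoint blocks.

A leaf $K_v$ has at most one block. Let $S_v\subseteq\mathcal S_b(K_v)$ consist of $(0,0)$ and the root tables of that block. By Lemma 21, every tuple of $\mathcal S_q(K)$ is dominated by a tuple of $\sum_vS_v$. We finish with Lemma 12.

If $K$ is $q$-rigid, apply Lemma 10 with $j=b$ to the blocks of one level. It gives $\sum d/g=\tilde O(1)$, so by Lemma 20 the level takes $\tilde O(|K|+U^\beta)$ time. As before, a run that exceeds the total bound returns $\{(0,0)\}$. ∎

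Using Lemma 22 in Section 5 proves the deterministic part of Theorem 1.

## 7 Reductions from Convolution

The next lemma uses gadgets of the kind found in [CMWW19, KPS17, BC22]. Part (i) completes the proof of Theorem 2.

**Lemma 23.** *Let $f_1,f_2$ be an instance of bounded monotone convolution of length $\ell$. Each of the following needs $\tilde O(\ell)$ time, one call with $O(\ell)$ items and $1/\varepsilon=O(\ell)$, and a scan of the output.*

1. *Computing $f_1*f_2$, using the all-capacities problem.*
2. *Deciding whether $f_1*f_2\le f_3$ for a given nondecreasing $f_3:\{0,\dots,2\ell\}\to\{0,\dots,2\ell\}$, using a weak approximation scheme.*

*Proof.* Let $u=10\ell$. For $0\le x,y\le\ell$, create the items
$$(5u+x,\ 5u+f_1(x))\qquad\text{and}\qquad(6u+y,\ 6u+f_2(y)).$$

(i) At capacity $11u+z$ with $0\le z\le2\ell$, the only feasible sets of profit at least $11u$ have one item of each type. By monotonicity, the optimum is $11u+(f_1*f_2)(z)$. Take $t=P=12u$ and $\varepsilon=1/(24u)$, so that both errors are at most $1/2$. Consider the largest profit of an output tuple of weight at most $11u+z+1/2$. By validity and integrality, rounding it up gives that optimum.

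(ii) Add the items $(8u-z,\ 8u-f_3(z))$ for $0\le z\le2\ell$, and let $t=19u$. Give the three types the base values $5$, $6$ and $8$. A set of total base value at least $20$ is infeasible. A set of total base value at most $18$ has profit below $19u$.

The total $19$ arises only from one item of each type. Such a set is feasible exactly when $x+y\le z$, and its profit is $19u+f_1(x)+f_2(y)-f_3(z)$. As $f_3$ is nondecreasing, $\mathrm{OPT}>19u$ exactly when $f_1*f_2\le f_3$ fails. For $\varepsilon=1/(24u)$, integrality forces a weak approximation to be feasible and optimal. ∎

## A Details of Finding Summands

We prove Lemma 18 by combining known techniques. We count modulo an integer and list the false solutions scale by scale, as in [CDXZ22, JPSX26]. We build the modulus one prime at a time, as in [CL15]. The following fact turns counts into summands.

**Fact 24** ([AN96]; see also [ALLT11]). *Consider $O(\ell)$ unknown nonempty subsets $W_c$ of a set $A$ of size $O(\ell)$. Suppose that, for any given $A'\subseteq A$, all the numbers $|W_c\cap A'|$ can be computed in time $T\ge\ell$. Then an element of every $W_c$ can be found deterministically in $\tilde O(T)$ time.*

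*Proof of Lemma 18.* We may assume that $A,B\subseteq\{0,\dots,\ell\}^2$ are Pareto fronts. Compute $C=A\oplus B$ in $\ell^{3/2+o(1)}$ time by [JPSX26]. Apply the linear bijection $(w,p)\mapsto(w+p,p)$ to all three sets. In each set, the second coordinate is now a $1$-Lipschitz function of the first.

Let $\sigma$ range over the powers of two from $1$ up to the first one above $4\ell$. Put $A_\sigma=\{\lfloor a/\sigma\rfloor:a\in A\}$, and define $B_\sigma$ and $C_\sigma$ likewise. Each of these sets occupies $O(\ell/\sigma)$ columns and has $O(1)$ points per column.

A *probe* consists of a scale $\sigma$, an integer $s$ with $|s|\le2\sigma$, and a triple $(\bar a,\bar b,\bar c)\in A_\sigma\times B_\sigma\times C_\sigma$ such that
$$\bar a+\bar b-\bar c=(x,y)\quad\text{with }x\in\{-1,0\}.$$
Its *value* is $\sigma y+s$. There are $\sum_\sigma O(\sigma(\ell/\sigma)^2)=O(\ell^2)$ probes, and their values have magnitude $O(\ell)$. Let $\Phi(M)$ count the probes whose value is a nonzero multiple of $M$.

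*Choosing the modulus.* An FFT over $\mathbb Z\times\mathbb Z_M$ for each scale counts the probes with value divisible by $M$, in $\tilde O(\ell M)$ time. This count exceeds $\Phi(M)$ by the number of probes of value zero, which does not depend on $M$. So we can compare values of $\Phi$.

Fix an integer $\tau\ge1$ with $3/2+1/(2\tau)\le\beta$. Starting from $M=1$, repeat the following $\tau$ times: multiply $M$ by the prime $\pi\in[\ell^{1/(2\tau)},2\ell^{1/(2\tau)}]$ that minimizes $\Phi(M\pi)$. A nonzero value has $O(\log\ell)$ prime divisors. By averaging over the primes, each step multiplies $\Phi$ by $\tilde O(\ell^{-1/(2\tau)})$. In $\tilde O(\ell^\beta)$ time we reach $M=O(\sqrt\ell)$ with $\Phi(M)=\tilde O(\ell^{3/2})$.

*Listing false solutions.* Call $(a,b,c)\in A\times B\times C$ *false* if $a+b-c=(0,e)$ for a nonzero multiple $e$ of $M$. At every scale, the cells of a false triple belong to a probe of value $e$.

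Go from the largest scale to the smallest. At each scale, keep only the cell triples that belong to a probe counted by $\Phi(M)$, which is a constant-time test. Refine each kept triple into its at most $64$ children. This lists all false triples in $\tilde O(\ell^{3/2})$ time.

*Counting.* Given $A'\subseteq A$, one FFT counts, for every $c\in C$, the pairs $(a,b)\in A'\times B$ with $a+b-c\in\{0\}\times M\mathbb Z$. Subtracting the false triples with $a\in A'$ leaves the number of $a\in A'$ with $c-a\in B$. This takes $\tilde O(\ell^{3/2})$ time. Fact 24, applied to $W_c=\{a\in A:c-a\in B\}$, now gives summands for every $c$. ∎
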